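\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem*{defs*}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[Ergodic rate, rigidity, rank and spectrum of the Euler adic]{Rate of ergodicity, rigidity, rank and spectrum of the adic transformation on the Euler graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bailey, Keane, Petersen and Salama proved that the Euler adic $T$ is ergodic for the symmetric measure, and asked about its rigidity, rank, spectrum and weak mixing. We find the exact $L^1$ rate in the ergodic theorem for cylinder functions, $(\log\log N/\log N)^{3/2}$, and answer the first three questions. The largest probability, over all $N\neq0$, that $x$ and $T^Nx$ share their first $m$ edges is $m^{-1/2+o(1)}$, so $T$ is not even partially rigid. Its rank is infinite, and it is not of local rank one. Its spectrum is singular, and is carried by a set of Hausdorff dimension zero. Weak mixing remains open.
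\end{abstract}

\section{The Euler Graph}

Level $n$ of the Euler graph consists of the vertices $(n,k)$, $0\le k\le n$. Two \emph{bundles} of parallel edges leave $(n,k)$: $k+1$ \emph{left turns}, which end at $(n+1,k)$, and $n-k+1$ \emph{right turns}, which end at $(n+1,k+1)$. Let $X$ be the set of infinite paths $x=x_0x_1\dots$ from the root $(0,0)$. We write $(n,k_n(x))$ for the source of $x_n$, and put
\[
u_n(x)=2k_n(x)-n,\qquad \ell(x,y)=\inf\{i:x_i\neq y_i\}.
\]

An interior vertex $(i+1,k)$ receives $i+3$ edges. They are numbered $0,\dots,i+2$, beginning with the bundle from $(i,k-1)$, and $e_i(x)$ denotes the number of $x_i$. Two paths that eventually coincide are compared by the numbers of the last edges at which they differ. The \emph{Euler adic} $T$ sends a path to its successor in this order. It is defined and invertible off a countable set.

The Eulerian number $A(n,k)$ counts the paths from the root to $(n,k)$. Thus
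\begin{equation}\label{rec}
A(n+1,k)=(n-k+2)A(n,k-1)+(k+1)A(n,k).
\end{equation}
We need some classical facts \cite{Comtet,Bender}. The polynomial
\begin{equation}\label{gen}
A_n(z)=\sum_{k=0}^nA(n,k)z^{k+1}=(1-z)^{n+2}\sum_{l\ge0}l^{n+1}z^l
\end{equation}
has only real zeros, $A(n,k)=A(n,n-k)$, and
\begin{equation}\label{llt}
\max_kA(n,k)\sim (n+1)!\sqrt{6/(\pi n)}.
\end{equation}
By Newton's inequalities the symmetric sequence $A(n,k)/\binom nk$ is log-concave, so it is nondecreasing for $k\le n/2$. Consequently the differences $B(n,k)=A(n,k+1)-A(n,k)$, $0\le k<n$, satisfy
\begin{equation}\label{newton}
\sgn B(n,k)=\sgn(n-2k-1),\qquad |B(n,k)|\ge A(n,k)/n\ \text{ if }2k+1\ne n.
\end{equation}
From (\ref{rec}) we also get
\begin{equation}\label{recB}
B(n+1,k)=(n-k+2)B(n,k-1)+(k+2)B(n,k).
\end{equation}
Throughout, $C$ and $c$ are positive absolute constants which may change from line to line.

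\section{The Symmetric Measure}

The \emph{symmetric measure} $\eta$ gives mass $1/(n+1)!$ to each cylinder of length $n$, and it is $T$-invariant. With $\xi_i=u_{i+1}-u_i=\pm1$, the bundle containing $x_i$ has
\begin{equation}\label{bundle}
\mu_i=\tfrac12(i+2-\xi_iu_i)
\end{equation}
edges. As shown in \cite{BKPS}, $(n+1)u_n$ is a martingale under $\eta$, and $\int u_n^2\,d\eta=(n+2)/3$ for $n\ge1$. These two facts give
\begin{equation}\label{var}
\int(u_j-u_i)^2\,d\eta\le j-i\qquad(1\le i\le j).
\end{equation}
Up to time $j$ the increments of the martingale are bounded by $2j$, so Azuma's inequality gives
\begin{equation}\label{azuma}
\eta\Big\{\Big|u_j-\frac{i+1}{j+1}u_i\Big|>s\Big\}\le2e^{-s^2/(8(j-i))}\qquad(0\le i<j).
\end{equation}

Ergodicity of $(X,T,\eta)$ is the theorem of \cite{BKPS}. It was later shown that $\eta$ is the only fully supported ergodic measure \cite{FP,GO,PV}, and that the system is totally ergodic and loosely Bernoulli \cite{Frick}; see \cite{Strasser} for generalizations. Remark 2 of \cite{BKPS} raises four questions, on weak mixing, rigidity, singularity of the spectrum and infinite rank. We have found no answer to any of them in the literature. Theorem \ref{rate} below sharpens the ergodicity theorem, and Theorems \ref{joining}, \ref{rank} and \ref{spectrum} settle the last three questions.

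\section{The Stacks}

The cylinders of length $n$ that end at $(n,k)$, taken in increasing order, are the floors of a stack $S_{n,k}$, and $T$ carries each floor but the top one onto the next. Let $r_n(x)\in\{0,\dots,A(n,k_n(x))-1\}$ be the floor containing $x$. The stack $S_{i+1,k}$ is made of one slice of a stack of level $i$ for each edge into $(i+1,k)$, in the order of these edges. So if $x_i$ ends at an interior vertex,
\begin{equation}\label{offset}
r_{i+1}-r_i=
\begin{cases}
e_iA(i,k_i)&\text{for a right turn,}\\
e_iA(i,k_i)+A(i+1,k_{i+1})-(i+3)A(i,k_i)&\text{for a left turn.}
\end{cases}
\end{equation}
The top floors of level $n$ have total measure $1/n!$, as do the bottom floors. Hence
\begin{equation}\label{slow}
\eta\{x:k_n(T^jx)\ne k_n(x)\text{ for some }|j|\le N\}\le 2N/n!.
\end{equation}

\section{The Rate of Ergodicity}

Corrections to the ergodic theorem for the Pascal adic were studied in \cite{JRV}. For the Euler adic we use the formula for the number of paths between two vertices \cite{CS,PV}, which we rederive in a convenient form. In this section $f$ is a real function of the first $m\ge1$ edges, and
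\[
K(f)=\sqrt{6/\pi}\;(m+1)\Big|\int fu_m\,d\eta\Big|.
\]

\begin{prop}\label{means}
If $\int f\,d\eta=0$ and $f_n=E_\eta(f\mid k_n)$, then $n^{3/2}\|f_n\|_1\to K(f)$.
\end{prop}

\begin{proof}
Let $G_n(z)$ be the polynomial whose coefficient of $z^{k+1}$ counts the paths from a fixed vertex $(m,j)$ to $(n,k)$. The recursion (\ref{rec}) says that $G_{n+1}/(1-z)^{n+3}$ is obtained from $G_n/(1-z)^{n+2}$ by applying $z\,d/dz$. Also
\[
\frac{G_m(z)}{(1-z)^{m+2}}=\frac{z^{j+1}}{(1-z)^{m+2}}=\frac1{(m+1)!}\sum_{l\ge0}z^l\prod_{i=-j}^{m-j}(l+i).
\]
Write the product as $\sum_{s=0}^m\gamma_s(j)l^{m+1-s}$, where $\gamma_0=1$ and $\gamma_1(j)=-(m+1)(2j-m)/2$. By (\ref{gen}),
\[
G_n(z)=\frac1{(m+1)!}\sum_{s=0}^m\gamma_s(j)(1-z)^sA_{n-s}(z).
\]
Summing over the cylinders of length $m$, we find that $(n+1)!\,\|f_n\|_1$ is the sum of the absolute values of the coefficients of
\[
\sum_{s=1}^m\Big(\int f\,\gamma_s(k_m)\,d\eta\Big)(1-z)^sA_{n-s}(z).
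\]
By unimodality, the corresponding sum for $(1-z)A_{n-s}$ is $2\max_kA(n-s,k)$. By (\ref{llt}), the term $s=1$ therefore contributes $(K(f)+o(1))n^{-3/2}$ to $\|f_n\|_1$, and the other terms contribute $O(n^{-5/2})$.
\end{proof}

\begin{thm}\label{rate}
For every real function $f$ of the first $m$ edges,
\[
\lim_{N\to\infty}\Big(\frac{\log N}{\log\log N}\Big)^{3/2}\,
\Big\|\frac1N\sum_{j=0}^{N-1}f\circ T^j-\int f\,d\eta\Big\|_1=K(f).
\]
In particular, $T$ is ergodic.
\end{thm}

\begin{proof}
We may assume that $\int f\,d\eta=0$. Denote the ergodic average by $F_N$, and let $n\ge m$. The sum of $f-f_n$ along a complete pass through a stack of level $n$ is zero, and an orbit segment contains at most two incomplete passes. Thus
\[
\|F_N\|_1\le\|f_n\|_1+4\|f\|_\infty(n+1)!/N.
\]
For the other direction take $g=\sgn f_n$. Since $g$ is a function of $k_n$, (\ref{slow}) gives
\[
\|F_N\|_1\ge\int F_N\,g\,d\eta\ge\|f_n\|_1-4\|f\|_\infty N/n!.
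\]
Let $q!\le N<(q+1)!$, so that $q\sim\log N/\log\log N$. Take $n=q-3$ in the first inequality and $n=q+3$ in the second. Both error terms are then $O(q^{-2})$, and Proposition \ref{means} gives the limit. Ergodicity follows because cylinder functions are dense in $L^1$.
\end{proof}

\section{Rigidity and Rank}

For the Pascal adic, infinite rank and the failure of local rank one were conjectured in \cite{MP}. The Euler adic has an arithmetic feature which makes these questions accessible: modulo a very large integer, the central stacks of a level all have the same height. We combine this with Erd\H{o}s's method \cite{Erdos} of applying Sperner's theorem to the Littlewood--Offord problem.

For large $n$ put
\[
w=w(n)=\lfloor n/\log^4n\rfloor,\qquad b=n+2w,\qquad U=\sqrt n\log n.
\]
Call a measure $\lambda$ on $X\times X$ \emph{$n$-admissible} if both of its marginals are at most $\eta$ and the total variation norm of $\lambda-(T\times T)_*\lambda$ is at most $1/(b+1)!$.

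\begin{prop}\label{window}
If $n$ is large and $\lambda$ is $n$-admissible, then
\[
\lambda\{n\le\ell(x,y)<n+w\}\le C\,\frac{\log^5n}{\sqrt n}.
\]
\end{prop}

We postpone the proof and first draw the consequences. Starting from a large $m$, define $n_0=m$ and $n_{i+1}=n_i+w(n_i)$. Then
\begin{equation}\label{sum}
\sum_{i\ge0}\frac{\log^5n_i}{\sqrt{n_i}}\le C\sum_{j\ge m}\frac{\log^9j}{j^{3/2}}\le C\,\frac{\log^9m}{\sqrt m}.
\end{equation}
A \emph{self-joining} is a $T\times T$-invariant measure whose marginals are both $\eta$.

\begin{thm}\label{joining}
For every self-joining $\lambda$ and every $m\ge2$,
\[
\lambda\{m\le\ell(x,y)<\infty\}\le C\,\frac{\log^9m}{\sqrt m}.
\]
Moreover,
\[
\frac c{\sqrt m}\le\sup_{N\ne0}\eta\{x:\ell(x,T^Nx)\ge m\}\le C\,\frac{\log^9m}{\sqrt m}.
\]
\end{thm}

\begin{proof}
A self-joining is $n$-admissible for all $n$, so the first assertion follows from Proposition \ref{window} and (\ref{sum}). The law of $(x,T^Nx)$ is a self-joining, and $T^Nx\ne x$ almost everywhere, which gives the upper bound in the second.

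For the lower bound let $N=A(m,k)$ be the largest height at level $m$. If $k_m(x)=k$ and $x_m$ is not the last edge of its bundle, then $T^N$ merely replaces $x_m$ by the next edge. By (\ref{llt}), such $x$ have measure at least $c/\sqrt m$.
\end{proof}

Recall that $T$ is \emph{partially rigid} if there are $\alpha>0$ and $N_j\to\infty$ such that $\liminf\eta(D\cap T^{-N_j}D)\ge\alpha\,\eta(D)$ for all measurable $D$. It is \emph{rigid} if one can take $\alpha=1$.

\begin{cor*}
The Euler adic is not partially rigid. In particular it is not rigid and does not have discrete spectrum. Its centralizer is countable.
\end{cor*}

\begin{proof}
Summing the defining inequality over the cylinders of length $m$ would give $\alpha\le Cm^{-1/2}\log^9m$ for every $m$, which is impossible. Discrete spectrum implies rigidity.

If an automorphism $V\neq\mathrm{Id}$ commutes with $T$, then $Vx\ne x$ almost everywhere by ergodicity. Theorem \ref{joining} gives $\eta\{\ell(x,Vx)\ge m\}\le1/2$ for an $m$ that does not depend on $V$. So the centralizer is discrete in the weak topology, and it is separable.
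\end{proof}

\begin{defs*}
$T$ is of \emph{local rank one} if there is $\beta>0$ with the following property. For each finite partition and each $\epsilon>0$ there are a Rokhlin tower $R=\bigcup_{j<L}T^jF$ with $\eta(R)\ge\beta$, and atoms $P_j$ of the partition, such that $\sum_{j<L}\eta(T^jF\setminus P_j)<\epsilon$.
\end{defs*}

Every system of finite rank is of local rank one; see \cite{Ferenczi}.

\begin{thm}\label{rank}
The Euler adic is not of local rank one. Hence its rank is infinite.
\end{thm}

\begin{proof}
Suppose that $\beta$ exists. Fix $m$ so large that the bounds of Proposition \ref{window} at $n_0,n_1,\dots$ add up to less than $\beta/8$. Take a tower for $\epsilon=\beta/8$ and the partition into cylinders of length $m'\ge m$. As $m'\to\infty$ its height $L$ tends to infinity, and $o(1)$ will refer to this limit. The measure
\[
\lambda=\frac1{\eta(F)}\sum_{j<L}\eta|_{T^jF}\times\eta|_{T^jF}
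\]
has both marginals equal to $\eta|_R$, and $\lambda\{\ell<m\}\le\beta/4$. Also $\|\lambda-(T\times T)_*\lambda\|\le2\eta(F)\le2/L$.

Let $q$ be the largest integer with $2(q+1)!\le L$, and let $n$ be the first $n_i$ with $n_i+2w(n_i)>q$. Then $0\le q-n=o(q)$, and $\lambda$ is $n_i$-admissible for all $n_i<n$. Therefore
\begin{equation}\label{half}
\lambda\{u_n(x)=u_n(y)\}\ge\lambda\{\ell\ge n\}\ge\beta/2.
\end{equation}

For $x\in T^jF$ put $\kappa(x)=u_{q+3}(T^{-j}x)$. Since $L<2(q+2)!$, (\ref{slow}) shows that $\kappa=u_{q+3}$ on $R$ outside a set of measure $o(1)$. By (\ref{var}) we can choose $s\ge1$, with $s=o(\sqrt q)$, such that $|\kappa-u_n|\le s$ on $R$ outside a set of measure $o(1)$. So (\ref{half}) gives
\[
\lambda\{|\kappa(x)-\kappa(y)|\le2s\}\ge\beta/2-o(1).
\]
But under $\lambda/\eta(R)$ the variables $\kappa(x)$ and $\kappa(y)$ are independent. By (\ref{llt}), each of them falls in any given interval of length $4s$ with probability at most $(Cs/\sqrt q+o(1))/\beta=o(1)$. This is a contradiction.
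\end{proof}

We turn to the proof of Proposition \ref{window}. Fix a large $n$. A vertex $(b,k)$ is \emph{central} if $|2k-b|\le U$. A path through a central vertex has $|u_i|\le U+2w$ for $n\le i\le b$. At these levels its vertices are therefore interior, with $2i/5\le k_i\le3i/5$, and its bundles have at least $n/3$ edges. Put
\[
Q_i=\prod_{n\le j<i}(j+3),\qquad E(x)=\sum_{i=n}^{b-1}e_i(x)Q_i.
\]
The first lemma says that the difference of two floor numbers determines the difference of the corresponding values of $E$. It rests on an elementary congruence; for the classical arithmetic of Eulerian numbers modulo primes see \cite{Carlitz}.

\begin{lem}\label{odometer}
There is a function $t:\Z\to\Z$ such that
\[
E(y)-E(x)=t\big(r_b(y)-r_b(x)\big)
\]
whenever $x$ and $y$ pass through central vertices and $r_n(x)=r_n(y)$.
\end{lem}

\begin{proof}
Let $p$ be a prime with $2n/3<p\le n$, let $g=n+2-p$, and let $2n/5\le k\le3n/5$. Then $2\le g\le k+1<p$. Modulo $p$ we have $\binom{p+g}j\equiv\binom gj$ for $j<p$, and $l^{n+1}\equiv l^g$ for all integers $l$. So by (\ref{gen}),
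\begin{align*}
A(n,k)&=\sum_{j=0}^{k+1}(-1)^j\binom{n+2}j(k+1-j)^{n+1}\\
&\equiv\sum_{j=0}^g(-1)^j\binom gj(k+1-j)^g=g!\pmod p.
\end{align*}
Let $\Pi$ be the product of all these primes. The heights $A(n,k)$, $2n/5\le k\le3n/5$, are thus congruent modulo $\Pi$ to a single unit $\Lambda$. By the Prime Number Theorem, $\Pi\ge e^{n/4}>2(2n)^{2w}\ge2Q_b$.

A central stack of level $b$ consists of $Q_b$ slices of stacks of level $n$, and exactly $E(x)$ of them lie below the slice containing $x$. Hence $r_b(x)-r_n(x)\equiv\Lambda E(x)$, and
\[
r_b(y)-r_b(x)\equiv\Lambda\big(E(y)-E(x)\big)\pmod\Pi.
\]
This determines $E(y)-E(x)$, whose absolute value is less than $\Pi/2$.
\end{proof}

Call $x$ \emph{regular} if
\[
|u_i|\le U\quad\text{and}\quad|u_j-u_i|\le\sqrt{j-i}\,\log n\qquad(n\le i\le j\le b).
\]
When $|u_i|\le U$ we have $\frac{j-i}{j+1}|u_i|\le\sqrt{j-i}$. So (\ref{azuma}) shows that the paths which are not regular have measure at most $Cn^2e^{-c\log^2n}\le1/n$.

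Fix central vertices $v,v'$ and an integer $d$. Let $\mathcal P=\mathcal P(v,v',d)$ be the set of pairs $(x,y)$ of finite paths from the root to $v$ and to $v'$, respectively, such that
\[
x\text{ is regular},\qquad r_b(y)-r_b(x)=d,\qquad n\le\ell(x,y)<n+w.
\]
We shall bound $\#\mathcal P$, and may assume that $\mathcal P\ne\emptyset$. For a pair in $\mathcal P$ write
\[
c_i=e_i(y)-e_i(x),\qquad d_i=r_i(y)-r_i(x).
\]
By Lemma \ref{odometer}, $\sum_{i=n}^{b-1}c_iQ_i$ has the same value $t=t(d)$ for all these pairs. This has two consequences.

\smallskip
(A) \emph{All pairs in $\mathcal P$ have the same value $a$ of $\ell(x,y)$, and $c_a\neq0$.} Indeed, the right turns from $(i,k)$ have numbers at most $i-k$, and the left turns have numbers at least $i-k+2$. So distinct edges with a common source have distinct numbers. If $a=\ell(x,y)$, it follows that $Q_a$ divides $t$ and $Q_{a+1}$ does not.

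\smallskip
(B) \emph{Each $c_j$ takes at most four values on $\mathcal P$. Given $x_j,\dots,x_{b-1}$, there are at most two possibilities for $y_j,\dots,y_{b-1}$, and hence for the pair $(k_j(y),d_j)$.} Indeed, $\sum_{n\le i<j}c_iQ_i$ is congruent to $t$ modulo $Q_j$ and smaller than $Q_j$ in absolute value, so it takes at most two values. Furthermore, a segment ending at $v'$ is determined by its edge numbers.

\smallskip
Let $\mathcal Z$ be the set of segments $x_a\dots x_{b-1}$ that occur in pairs of $\mathcal P$. Such a segment determines $y_a\dots y_{b-1}$, because $c_i=0$ for $i<a$. We may therefore regard $c_i$, $d_i$ and $k_i(y)$, for $i\ge a$, as functions on $\mathcal Z$.

Let $\PP$ be the following probability on all segments from level $a$ to $v$. The turns are chosen by independent tosses of a fair coin, and then the edges are chosen independently and uniformly in their bundles.

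\begin{lem}\label{coin}
$\#\mathcal P\le C\,(b+1)!\,n^{-1/2}\,\PP(\mathcal Z)$.
\end{lem}

\begin{proof}
By (\ref{bundle}), the reciprocal of the probability of a segment is
\[
\prod_{i=a}^{b-1}2\mu_i\le\frac{(b+1)!}{(a+1)!}\exp\Big(-\sum_{i=a}^{b-1}\frac{\xi_iu_i}{i+2}\Big).
\]
Now $2\xi_iu_i=u_{i+1}^2-u_i^2-1$, and on $\mathcal Z$ regularity gives $|u_i^2-u_a^2|\le2U\sqrt{2w}\log n\le3n$. Summation by parts shows that the exponent is bounded. Hence
\[
\#\mathcal Z\le C\,\frac{(b+1)!}{(a+1)!}\,\PP(\mathcal Z).
\]
By (\ref{llt}), each segment has at most $C(a+1)!/\sqrt n$ extensions back to the root. Finally, $x$ determines $y$.
\end{proof}

The next lemma treats pairs that stay together after level $a$, and the one after it treats pairs that separate. For an integer $1\le s\le w/2$, let $\mathcal Z_s$ be the subset of $\mathcal Z$ on which
\[
k_i(x)=k_i(y)\quad(a\le i\le a+s)\qquad\text{and}\qquad|u_{a+s}(x)|\ge3\sqrt s\log n.
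\]

\begin{lem}\label{together}
$\PP(\mathcal Z_s\mid x_{a+s},\dots,x_{b-1})\le C/\sqrt s$.
\end{lem}

\begin{proof}
Fix $x_{a+s},\dots,x_{b-1}$, and let $i$ range over $a\le i<a+s$. On $\mathcal Z_s$ the edges $x_i$ and $y_i$ lie in the same bundle, so $|c_i|<\mu_i\le(i+2+U)/2$. By (\ref{offset}),
\begin{equation}\label{equation}
\sum_ic_iA(i,k_i)=d_{a+s},
\end{equation}
and by (B) the right side has at most two values.

Choose integers $\bar c_i$ with $|\bar c_i|\le(i+3)/2$ and $\sum_i\bar c_iQ_i\equiv t\pmod{Q_{a+s}}$. They do not depend on the segment, and $\bar c_a\ne0$. Call $\bar c_i$ \emph{large} if $|\bar c_i|>(i+1)/2-U$. If $c_j=\bar c_j$ for $a\le j<i$, then $c_i\equiv\bar c_i\pmod{i+3}$. In that case $|c_i|\ge|\bar c_i|$, and $c_i=\bar c_i$ unless $\bar c_i$ is large.

Suppose that some $\bar c_i$ is large, and take the first such $i$. On $\mathcal Z_s$ we then have $|c_i|>\mu_i-2U$, so $x_i$ is within $2U$ places of an end of its bundle. This has probability at most $CU/n\le C/\sqrt s$.

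We may thus assume that no $\bar c_i$ is large, so that $c_i=\bar c_i$ on $\mathcal Z_s$. A sequence $\omega$ of $s$ turns, read backwards from the fixed vertex at level $a+s$, determines vertices $(i,k_i(\omega))$ and a number
\[
\Phi(\omega)=\sum_i\bar c_iA(i,k_i(\omega)).
\]
Let $\Omega$ be the set of those $\omega$ that occur in $\mathcal Z_s$ with the fixed later edges. By (\ref{equation}), $\Phi$ takes at most two values on $\Omega$.

A \emph{splice} is a sequence that agrees with one member of $\Omega$ before some index and with a member of $\Omega$ from that index on. By regularity, a splice has $|u_i-u_{a+s}|\le2\sqrt s\log n$. So all its $u_i$ have the sign of $u_{a+s}$, and $3\le|u_i|\le2U$. Along a splice put $B_i=B(i,k_i(\omega))$. By (\ref{newton}) each $B_i$ has the sign of $-u_{a+s}$. At the vertex $(i+1,k_{i+1}(\omega))$ the two terms on the right of (\ref{recB}) have the same sign, and both coefficients are at least $(i+3)/2-U$. Hence
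\begin{equation}\label{dominance}
|B_{i+1}|\ge(|\bar c_i|+1)|B_i|.
\end{equation}

Suppose that a splice turns right at level $j$, and change this turn to a left turn. This raises $k_a,\dots,k_j$ by one, so it changes $\Phi$ by $\sum_{i\le j}\bar c_iB_i$. Let $j^*$ be the last index $i\le j$ with $\bar c_i\ne0$. By (\ref{dominance}),
\[
\sum_{i<j^*}|\bar c_iB_i|\le|B_{j^*}|-|B_a|<|\bar c_{j^*}B_{j^*}|.
\]
The change in $\Phi$ is therefore nonzero, and its sign depends only on $j$.

At each level $j$, label by $1$ the turn that gives the larger value of $\Phi$, and label the other turn by $0$. Suppose that $\omega\ne\omega'$ belong to $\Omega$ and $\omega\le\omega'$ coordinatewise. Replace the coordinates of $\omega$ by those of $\omega'$ one at a time, starting from the last. This passes only through splices, so $\Phi(\omega)<\Phi(\omega')$. Each level set of $\Phi$ in $\Omega$ is thus an antichain in $\{0,1\}^s$. By Sperner's theorem, $\#\Omega\le2\binom s{\lfloor s/2\rfloor}\le C2^s/\sqrt s$.
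\end{proof}

For $a<j\le a+w$, let $\mathcal Y_j$ be the subset of $\mathcal Z$ on which
\[
k_{j-1}(x)=k_{j-1}(y),\qquad k_j(x)\ne k_j(y),\qquad|u_j(x)|\ge3.
\]
Note that $j<b$. Let $\mathcal Y_j^*$ consist of all segments whose edges $x_j,\dots,x_{b-1}$ are those of some member of $\mathcal Y_j$.

\begin{lem}\label{apart}
$\PP(\mathcal Y_j^*)\le C/n$.
\end{lem}

\begin{proof}
Fix $x_{j+1},\dots,x_{b-1}$ and the bundle of $x_j$. It suffices to show that only boundedly many values of $e_j(x)$ occur in $\mathcal Y_j$. By (B), and because $k_j(y)=k_j(x)\pm1$, there are boundedly many possibilities for
\[
k_{j+1}(y),\quad d_{j+1},\quad k_j(y),\quad c_j,\quad c_{j-1},
\]
so we fix these too. The common vertex at level $j-1$ is then $(j-1,k)$ with $k=\min\{k_j(x),k_j(y)\}$.

By (\ref{offset}) at level $j-1$, the fixed data determine $d_j-d_{j-1}$. Since $|d_{j-1}|<A(j-1,k)$, this confines $d_j$ to an interval of length $2A(j-1,k)$. By (\ref{offset}) at level $j$, the number $d_j$ is an affine function of $e_j(x)$ with slope
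\[
A(j,k_j(x))-A(j,k_j(y))=\pm B(j,k).
\]
As $|u_j(x)|\ge3$, we have $2k+1\neq j$. So (\ref{newton}) and (\ref{rec}) give
\[
|B(j,k)|\ge\frac{A(j,k)}j\ge\frac{k+1}jA(j-1,k)\ge\frac13A(j-1,k).
\]
Hence at most seven values of $e_j(x)$ are possible.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{window}.}]
Let $s$ range over the powers of two $1,2,4,\dots,s_0$ that do not exceed $w/2$, and put
\[
\mathcal A_s=\{|u_{a+s}|<3\sqrt s\log n\}\cup\bigcup_{a+s/2<j\le a+s}\mathcal Y_j^*.
\]
Under $\PP$, the variable $u_{a+s}$ is the position of a simple random walk after $b-a-s\ge w/2$ steps. Together with Lemma \ref{apart}, this gives
\[
\PP(\mathcal A_s)\le C\sqrt{s/w}\,\log n+Cs/n\le C\sqrt{s/w}\,\log n.
\]

If $|u_{a+s}|\ge3\sqrt s\log n$, then regularity forces $|u_j|\ge3$ for $a\le j\le a+s$. Considering the first level at which the vertices of $x$ and $y$ differ, we obtain
\[
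\mathcal Z\subset\mathcal Z_1\cup\mathcal A_1,\qquad
\mathcal Z_s\subset\mathcal Z_{2s}\cup\mathcal A_{2s}\quad(s<s_0).
\]
The event $\mathcal A_{2s}$ depends only on $x_{a+s},\dots,x_{b-1}$. So by Lemma \ref{together},
\[
\PP(\mathcal Z)\le\PP(\mathcal A_1)+\sum_{s<s_0}\frac C{\sqrt s}\,\PP(\mathcal A_{2s})+\frac C{\sqrt{s_0}}
\le C\,\frac{\log^2n}{\sqrt w}\le C\,\frac{\log^4n}{\sqrt n}.
\]
Lemma \ref{coin} now yields, uniformly in $v,v',d$,
\begin{equation}\label{count}
\#\mathcal P(v,v',d)\le C\,(b+1)!\,\frac{\log^4n}n.
\end{equation}

It remains to pass from counting to $\lambda$. For fixed $v,v',d$, consider the rectangles
\[
(\text{floor }r\text{ of }S_v)\times(\text{floor }r+d\text{ of }S_{v'}),
\]
where $r$ runs through all values for which both floors exist. They form a column, each rectangle being carried onto the next by $T\times T$. Let $M(v,v',d)$ be the largest $\lambda$-mass of a rectangle in the column. It is at most the mass of the first rectangle plus the variation of $\lambda-(T\times T)_*\lambda$ on the column.

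Different columns are disjoint. One side of each first rectangle is the bottom floor of a central stack, and there are at most $U+1$ central stacks. Since $\lambda$ is $n$-admissible,
\[
\sum_{v,v',d}M(v,v',d)\le\frac{2(U+1)+1}{(b+1)!}.
\]
The pairs in which $x$ or $y$ is not regular have mass at most $2/n$. Using (\ref{count}), we conclude that
\[
\lambda\{n\le\ell<n+w\}\le\frac2n+\sum_{v,v',d}M(v,v',d)\,\#\mathcal P(v,v',d)\le C\,\frac{\log^5n}{\sqrt n}.\qedhere
\]
\end{proof}

\section{The Spectrum}

The idea of proving singularity by estimating $L^1$ norms of trigonometric polynomials comes from the theory of rank one transformations \cite{Bourgain}. In our case these norms are extremely small.

Let $f$ be the indicator function of a cylinder of length $m$. For $n\ge m$ let $f_{n,k}(r)$ be its value on floor $r$ of $S_{n,k}$, and put
\[
P_{n,k}(\theta)=\sum_rf_{n,k}(r)e^{2\pi ir\theta},\qquad K_n=\big(16+16\log(n+1)\big)^n.
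\]
If $P$ has its frequencies in $[0,h)$ and the circle $\mathbb R/\Z$ is divided into $h$ equal arcs $J$, then Bernstein's inequality in $L^1$ gives
\begin{equation}\label{sampling}
\sum_J\sup_J|P|\le h\|P\|_1+\|P'\|_1\le8h\|P\|_1.
\end{equation}

\begin{lem}\label{wiener}
$\|P_{n,k}\|_1\le K_n$ for all $n\ge m$ and all $k$.
\end{lem}

\begin{proof}
For $n=m$ the norms are at most $1$. Let $D_j(\theta)=\sum_{r<j}e^{2\pi ir\theta}$, so that $\|D_j\|_1\le1+\log j$. By the construction of the stacks, $|P_{n+1,k}(\theta)|$ is bounded by a sum of at most two terms $|D_j(h\theta)P_{n,k'}(\theta)|$, with $h=A(n,k')$ and $j\le n+1$. The integral of $|D_j(h\theta)|$ over an arc of length $1/h$ is $\|D_j\|_1/h$. So by (\ref{sampling}) each term has integral at most $8\|D_j\|_1\|P_{n,k'}\|_1$, and the lemma follows by induction.
\end{proof}

\begin{thm}\label{spectrum}
The maximal spectral type of the Euler adic is carried by a set of packing dimension zero, and hence of Hausdorff dimension zero. In particular the spectrum is singular.
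\end{thm}

\begin{proof}
The indicators of cylinders form a countable set with dense span in $L^2$, so it is enough to treat the spectral measure $\sigma$ of $f$. Put $H=(n+1)!$ and
\[
d\sigma_n=\frac1H\sum_k|P_{n,k}(\theta)|^2\,d\theta.
\]
The $j$th Fourier coefficients of $\sigma$ and $\sigma_n$ differ only by the contribution of the top $|j|$ floors of the stacks, which is at most $\min\{1,|j|/n!\}$. By the Cauchy--Schwarz inequality, every Lipschitz function $\varphi$ satisfies
\begin{equation}\label{lip}
\Big|\int\varphi\,d\sigma-\int\varphi\,d\sigma_n\Big|\le C\|\varphi'\|_2/\sqrt{n!}.
\end{equation}

Divide the circle into $H$ equal arcs. Let $W_n$ be the union of those on which some $|P_{n,k}|$ exceeds $H/(n^3K_n)$. By (\ref{sampling}) and Lemma \ref{wiener}, there are at most $8(n+1)n^3K_n^2=H^{o(1)}$ such arcs. Moreover,
\[
\sigma_n(W_n^c)\le\frac1H\cdot\frac H{n^3K_n}\sum_k\|P_{n,k}\|_1\le\frac{n+1}{n^3}.
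\]
Let $W_n'$ be the $H^{-1/4}$-neighborhood of $W_n$. Applying (\ref{lip}) to the function $\varphi(\theta)=\min\{1,H^{1/4}\operatorname{dist}(\theta,W_n)\}$ gives
\[
\sigma\big((W_n')^c\big)\le\frac{n+1}{n^3}+C\,\frac{H^{1/4}}{\sqrt{n!}},
\]
which is summable in $n$. By the Borel--Cantelli Lemma, $\sigma$ is carried by $\bigcup_q\bigcap_{n\ge q}W_n'$.

Each $W_n'$ is covered by $H^{o(1)}$ arcs of length $3H^{-1/4}$, and $\log(n+2)!\sim\log(n+1)!$. So each of the sets $\bigcap_{n\ge q}W_n'$ has upper box dimension zero.
\end{proof}

\begin{rem}
Theorem \ref{joining} also limits the possible eigenfunctions. Let $\tau_m$ be the sum of the spectral measures of the indicators of all cylinders of length $m$. It is a probability measure, and $\hat\tau_m(N)=\eta\{\ell(x,T^Nx)\ge m\}$. The Fourier coefficients of its atomic part return close to their value at $0$ on a set of positive density. Those of its continuous part tend to $0$ in density. Hence the atoms of $\tau_m$ have total mass at most $Cm^{-1/2}\log^9m$.
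\end{rem}

\begin{rem}
We have not been able to decide whether $T$ is weakly mixing, or mixing. Any proof has to deal with the following Diophantine problem. Suppose that $\theta$ is irrational, and that $\theta A(n,k)$ is within $n^{-3}$ of an integer for all large $n$ and all $k$ with $|2k-n|\le n^{2/3}$. By (\ref{azuma}) and (\ref{offset}), $e^{2\pi i\theta r_n(x)}$ would then converge almost everywhere to a nonconstant eigenfunction. We expect that no such $\theta$ exists, but the congruences used here do not exclude one.
\end{rem}

\end{document}
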